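\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Positivity of the Hawking Energy on Past Lightcones with Caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hawking energy on the exterior part of a past lightcone without restricting its caustics or self-intersections. On every cut of the cone by a smooth transverse null hypersurface, the energy is finite, and it is Lipschitz continuous along any smooth family of such cuts. Suppose that the dominant energy condition holds, space is simply connected, and the cut encloses the observer and has non-positive ingoing expansion. Then the energy is non-negative and bounded below by explicit matter and shear integrals. If the ingoing expansion is negative, a single cut point forces the energy to be strictly positive. We also extend Bergqvist's monotonicity formula through caustics, and show that on spacelike slices the Hawking energy tends to $-\infty$ at the formation of a simple caustic.
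\end{abstract}

\maketitle

\section{Introduction}

Gravitational energy has no local density, and so it is assigned to closed surfaces \cite{Szabados}. Hawking's proposal \cite{Hawking} is among the simplest, since it involves only the area and the two null expansions of the surface. Its main defect is that it can be negative, even in Minkowski spacetime. Positivity is known for special smooth surfaces: stable constant mean curvature spheres \cite{CY}, their spacetime analogues \cite{ALY}, area-constrained critical surfaces \cite{PD1,PD2}, and stable cross sections of expanding null cones \cite{Wolff}. Eardley \cite{Eardley} found a foliation of a smooth expanding null hypersurface along which the energy increases.

In cosmology the relevant surfaces lie on the past lightcone of an observer, which gravitational lensing makes singular. Stock \cite{Stock1} showed that the Hawking energy of a spacelike slice of the exterior part of the cone is finite if the singular points are isolated swallow-tails, and studied its first variation. He obtained positivity and monotonicity in the absence of caustics, along Eardley's foliation and with a sign condition on both expansions. Later applications \cite{Stock2,SDD} also exclude caustics, and \cite{Stock2} names their inclusion as a desirable extension. The positive mass formula of Chru\'sciel and Paetz \cite{CP} likewise concerns smooth cones. We know of no positivity theorem for the Hawking energy in the strong lensing regime.

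The aim of this paper is to prove one, for an arbitrary cut locus. The first step is to cut the cone with a null hypersurface instead of a spacelike one. This loses nothing where the cone is smooth, because every smooth cross section is such a \emph{null cut}. At a caustic it matters, because only one of the two expansions becomes singular. We obtain the following results.
\begin{itemize}
\item[(i)] The energy of every null cut is finite and varies in a Lipschitz manner, whatever the singularities (Theorem~\ref{th:finite}).
\item[(ii)] The energy of a null cut enclosing the observer is non-negative if the ingoing expansion is non-positive and space is simply connected (Theorem~\ref{th:pos}). No condition is placed on the expansion of the cone itself. This is the main result.
\item[(iii)] Bergqvist's mass obeys an exact balance law through caustics, with no contribution from creases (Theorem~\ref{th:mono}).
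\item[(iv)] No lower bound holds on spacelike slices (Proposition~\ref{pr:slices}), so the change of slicing is needed.
\end{itemize}
The proof of (ii) builds on two earlier ideas. One is the monotone quantity of Ludvigsen, Vickers and Bergqvist \cite{LV,Bergqvist,MS} on smooth null hypersurfaces. The other is the integral inequality of Hirsch, Kazaras and Khuri \cite{HKK} for spacetime harmonic functions, which develops Stern's level set method \cite{Stern}. The new step is to let spacelike hypersurfaces degenerate to the singular cone, and to show that their spacetime harmonic functions become affine parameters along the light rays that reach the cut.

Sections~\ref{sec:E} and~\ref{sec:setup} fix the conventions and define null cuts. Section~\ref{sec:weak} treats weak lensing, and section~\ref{sec:geom} describes the cone when strong lenses are present. Finiteness, positivity and monotonicity are proved in sections~\ref{sec:sing}, \ref{sec:pos} and~\ref{sec:mono}. Section~\ref{sec:concl} summarises the results and their limits.

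\section{Hawking Energy}
\label{sec:E}

Throughout, $(M,g)$ is a smooth, four-dimensional, globally hyperbolic spacetime of signature $(-+++)$. It satisfies $G_{ab}=8\pi T_{ab}$ and the dominant energy condition (DEC): $T(X,Y)\ge0$ for all past-directed causal $X,Y$. A non-negative cosmological constant may be included in $T$.

Let $S$ be a smooth closed spacelike surface of area $4\pi r^2$. Let $l$ and $n$ be its past-directed outgoing and ingoing null normals, with $g(l,n)=-1$ and expansions $\theta_+$ and $\theta_-$. The Hawking energy is
\begin{equation}
E(S)=\frac r2+\frac{r}{16\pi}\int_S\theta_+\theta_-\,\dd A .
\label{eq:E}
\end{equation}
We use this formula for every genus.

Suppose that the level sets of a function $w$ foliate a smooth null hypersurface by closed surfaces. Normalise the generator by $l(w)=1$, and write $\nabla_ll=\kappa l$. Let $\sigma$ be the shear of $l$, and put $\zeta(X)=g(\nabla_Xn,l)$ for $X$ tangent to a leaf. The Raychaudhuri equation and the integrated cross-focusing equation are \cite[Sec.~2]{MS}
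\begin{align}
l(\theta_+)&=\kappa\theta_+-\tfrac12\theta_+^2-|\sigma|^2-8\pi T(l,l),\label{eq:ray}\\
\frac{\dd}{\dd w}\int\theta_-\,\dd A&=-2\pi\chi+\int\big(|\zeta|^2+8\pi T(l,n)-\kappa\theta_-\big)\dd A ,\label{eq:cross}
\end{align}
where $\chi$ is the Euler characteristic of a leaf.

\section{Cosmological Set-up}
\label{sec:setup}

Let $p$ be the event of observation, and let $N=\dot I^-(p)$ be the boundary of its past. This is the exterior part of the lightcone studied in \cite{Stock1}. Each point of $N\setminus\{p\}$ is joined to $p$ by a null geodesic lying in $N$, called a generator. The point is \emph{regular} if there is only one such generator and the point is not conjugate to $p$ along it. Otherwise it is a \emph{cut point}. A generator leaves $N$ at a cut point, so all its earlier points are regular \cite{HE}. We assume nothing about the set of cut points.

\begin{definition}
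Let $Z$ be a closed connected surface. Let $W\subset M\setminus\{p\}$ be an open set with coordinates $(w,s,x)$ ranging over the product of two intervals and $Z$, such that $-\nabla w=\partial_s$ is null and past-directed. Assume that every curve $(w,x)=\mathrm{const}$ meets $N$ and is nowhere tangent to a generator of $N$. The intersections $S_w$ of $N$ with the level sets of $w$ are called \emph{null cuts}. A null cut \emph{encloses the observer} if it is the boundary in $N$ of a compact set $\Omega$ with $p$ in its interior.
\end{definition}

On a null cut, $n$ is proportional to $\partial_s$. For $n=\partial_s$ we have $\theta_-=-\Box w$, which is smooth however singular $N$ is. The condition $\theta_-\le0$ says that light emitted outwards from the cut is not contracting. It holds on the round cuts of an expanding flat FLRW universe at all redshifts, including those where $\theta_+<0$.

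Every smooth cross section of the regular part of $N$ is a null cut: take its ingoing null hypersurface and those of its small time translates. Null cuts with $\theta_-<0$ also exist beyond caustics. For example, consider a static spherical star with a regular centre, observed from its Schwarzschild exterior. Put $w=\varrho_*-t$, where $\varrho_*$ is the tortoise coordinate. For large $w$, each past-directed ingoing radial ray enters $J^-(p)$ at a radius larger than that of $p$. No generator is radially ingoing there. Hence the $S_w$ are null cuts enclosing the observer, with $\theta_-<0$. The regions they bound exhaust $N$, so they pass any caustic produced by the star.

\section{Weak Lensing Regime}
\label{sec:weak}

Fix an observer at $p$. Label the generators by their directions $\omega\in S^2$, and let $\lambda$ be the corresponding affine parameter, with $\lambda=0$ at $p$. Let $S=\{\lambda=\Lambda(\omega)\}$ be a smooth cross section consisting of regular points. Put
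\begin{equation}
\xi=\lambda/\Lambda,\qquad l=\partial_\xi,\qquad \Gamma_\xi=\{\lambda=\xi\Lambda\},
\label{eq:xi}
\end{equation}
so that $\kappa=0$ and $\Gamma_1=S$. Let $n$ be the second null normal of $\Gamma_\xi$.

Integrating $\partial_\xi(\xi^2\theta_+)$ with \eqref{eq:ray} gives
\begin{equation}
\theta_+|_S=2-\mathcal F,\qquad
\mathcal F:=\int_0^1\xi^2\Big[\tfrac12\big(\theta_+-\tfrac2\xi\big)^2+|\sigma|^2+8\pi T(l,l)\Big]\dd\xi\ \ge0 .
\label{eq:F}
\end{equation}
Thus $\mathcal F$ measures the total focusing along a generator, as in the light-cone theorem \cite{CCM}. Inserting \eqref{eq:F} into \eqref{eq:E} gives
\begin{equation}
E(S)=\frac r{8\pi}\Big(4\pi+\int_S\theta_-\,\dd A\Big)-\frac r{16\pi}\int_S\mathcal F\theta_-\,\dd A .
\label{eq:split}
\end{equation}
At the vertex $\int_{\Gamma_\xi}\theta_-\dd A=O(\xi)$, so \eqref{eq:cross} yields Bergqvist's identity \cite{Bergqvist} in the form
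\begin{equation}
4\pi+\int_S\theta_-\,\dd A=\int_0^1\dd\xi\int_{\Gamma_\xi}\big(|\zeta|^2+8\pi T(l,n)\big)\dd A .
\label{eq:berg}
\end{equation}
Therefore $E(S)\ge0$ whenever $\theta_-\le0$ on $S$. Neither $\theta_+>0$ nor a special foliation is needed. Equations \eqref{eq:split} and \eqref{eq:berg} are a finite-distance relative of the mass formula in \cite{CP}.

This argument fails with strong lenses. Some generators then leave $N$ before reaching $S$. The surfaces $\Gamma_\xi$ have holes, and the Gauss--Bonnet theorem behind \eqref{eq:cross} is no longer available.

\section{Geometry of the lightcone in the presence of strong lenses}
\label{sec:geom}

Let $\tau(q)$ be the Lorentzian distance from $q\in J^-(p)$ to $p$. Let $\mathcal R\subset J^-(p)$ be the set of points $\exp_pv$ that are reached by exactly one past-directed causal (or zero) vector $v$, with $\dd\exp_p$ invertible at $v$. It contains $p$ and all regular points of $N$.

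\begin{lemma}\label{lem:proper}
(a) For compact $Q\subset M$, the past-directed causal or zero vectors $v$ with $\exp_pv\in Q$ form a compact set.

(b) The set $\mathcal R$ is relatively open in $J^-(p)$. On it, $v$ depends smoothly on the point, up to $N$, and $\tau^2=-g(v,v)$.
\end{lemma}

\begin{proof}
Suppose that a sequence of such vectors has no subsequence converging in the domain of $\exp_p$. Their directions then accumulate at the initial direction of a past-inextendible causal geodesic contained in the compact set $J^-(p)\cap J^+(Q)$. Strong causality forbids this, which proves (a).

By (a), the vectors reaching points near $\exp_pv\in\mathcal R$ are close to $v$. The inverse function theorem gives (b), since $\tau$ is attained by a causal geodesic.
\end{proof}

Write $v=\sqrt{\lambda^2+y}\,e_0+\lambda\omega$, where $e_0$ is the past-directed unit vector of the observer and $\omega\perp e_0$ is a unit vector. Then $y=\tau^2$, and $(y,\lambda,\omega)$ are smooth coordinates on $\mathcal R\cap\{\lambda>0\}$, in which $N$ is $y=0$. By the Gauss lemma, the radial vector field satisfies
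\begin{equation}
V:=\lambda\partial_\lambda+2y\,\partial_y=-\tfrac12\nabla y,\qquad \nabla_VV=V,\qquad g(V,V)=-y .
\label{eq:V}
\end{equation}

A function is called semiconcave if it is locally the sum of a concave and a smooth function. Part (a) below is a version of the regularity theorem for horizons in \cite{CDGH}.

\begin{lemma}\label{lem:graph}
Let $S_w$ be a family of null cuts.

(a) $N\cap W$ is the graph $s=f(w,x)$ of a semiconcave function.

(b) The regular points of each cut form an open subset $S_\reg$ of full measure, on which $f$ is smooth.

(c) If $S_0$ encloses the observer, then $\Omega\cap W=N\cap\{w\le0\}$. A generator reaching $S_0$ lies in $\Omega$ until then and does not return to $\Omega$.
\end{lemma}

\begin{proof}
(a) A generator followed by a segment of an $s$-curve is a broken null geodesic, so it enters $I^-(p)$. Hence each $s$-curve meets $N$ exactly once, at some $s=f$. We have $I^-(p)\cap W=\{s>f\}$ and $J^-(p)\cap W=\{s\ge f\}$. The first set is open and the second is closed in $W$, so $f$ is continuous.

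Let $q=\exp_pv\in N\cap W$, and let $z$ be a point slightly before $q$ on this generator. Near $q$, the past cone of $z$ is smooth, transverse to $\partial_s$ and contained in $J^-(p)$. It is therefore the graph of a smooth function $f_q\ge f$, with equality at $q$. By Lemma~\ref{lem:proper}(a), the size of the domain of $f_q$ and its $C^2$ norm can be bounded locally uniformly in $q$. Thus $f$ is semiconcave, and in particular locally Lipschitz.

(b) Openness and smoothness follow from Lemma~\ref{lem:proper}(b). Fix $w$. Two different generators through $q$ give upper supports of $f(w,\cdot)$ with different differentials, so $f(w,\cdot)$ is not differentiable there. Such points form a null set by Rademacher's theorem.

Next consider the null vectors $v$ whose geodesics meet the level set of $w$ transversally at $\exp_pv$. They form a smooth surface in $T_pM$, which maps smoothly to $Z$. By the Gauss lemma, the kernel of $\dd\exp_p$ at $v$ is tangent to the null cone, and hence to this surface. Conjugate points therefore give critical values of the map. These form a null set by Sard's theorem.

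(c) By (a), the sets $N\cap\{w<0\}$ and $N\cap\{w>0\}$ are connected, and they avoid $\partial\Omega=S_0$. The function $w$ increases strictly along generators. A generator meeting $S_0$ for the first time comes from $\Omega$, so the first set lies in $\Omega$. The second is then disjoint from $\Omega$, because $S_0$ is its boundary. Thus every crossing of $S_0$ is an exit from $\Omega$.
\end{proof}

\section{Hawking energy in the presence of singularities}
\label{sec:sing}

Fix $w$, take $n=\partial_s$, and let $\bar\nabla$ and $\dd\bar\mu$ belong to an auxiliary metric on $Z$. Consider first the graph of any smooth function $f$ on $Z$. Its induced metric $\gamma_{ij}$ and its expansion $\theta_-$ depend only on $(x,f)$, because $\partial_s$ is normal to the null hypersurface. Its second null normal $l$ depends only on $(x,f,\dd f)$. In the formula $\theta_+=-\gamma^{ij}g(l,\nabla_{e_i}e_j)$, with $e_i=\partial_i+(\partial_if)\,n$, second derivatives of $f$ enter only through $-g(l,n)\,\partial_i\partial_jf$. Hence
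\begin{equation}
\theta_+=\gamma^{ij}(x,f)\,\bar\nabla_i\bar\nabla_jf+P(x,f,\dd f)
\label{eq:thetaplus}
\end{equation}
with $P$ smooth. One integration by parts gives
\begin{equation}
\int\theta_+\theta_-\,\dd A=\int_Z\mathcal L(w,x,f,\dd f)\,\dd\bar\mu
\label{eq:L}
\end{equation}
with $\mathcal L$ smooth. The right-hand side makes sense for Lipschitz $f$, and we use it to define $E$ on null cuts. The definition is forced by continuity: it is the limit of the energies of any smooth graphs converging uniformly to the cut, with bounded gradients converging almost everywhere.

We write $E_\reg$ for the expression \eqref{eq:E} with the integral restricted to $S_\reg$. This is the prescription of \cite{Stock1}.

\begin{theorem}\label{th:finite}
On every null cut $S$, both $E(S)$ and $E_\reg(S)$ are finite. There is a finite non-negative measure $\varsigma$, carried by the cut points, such that
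\begin{equation}
E(S)=E_\reg(S)-\frac r{16\pi}\int_S\theta_-\,\dd\varsigma ,
\label{eq:crease}
\end{equation}
where $n=\partial_s$ in the last term. Along every family of null cuts, $w\mapsto E(S_w)$ is locally Lipschitz continuous.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:graph}(a), the distributional Hessian $\bar\nabla^2f$ is bounded above by a multiple of the auxiliary metric. It is therefore a measure with negative semidefinite singular part. Its trace integrates to zero over $Z$, so its total variation is bounded, locally uniformly in $w$.

By \eqref{eq:thetaplus}, $\theta_+\dd A$ is then a finite measure with non-positive singular part $-\varsigma$. By Lemma~\ref{lem:graph}(b), its absolutely continuous part is the classical $\theta_+\dd A$ on $S_\reg$, and $\varsigma$ is carried by the cut points. The integration by parts leading to \eqref{eq:L} remains valid, because the coefficients of $\bar\nabla^2f$ are Lipschitz. This proves finiteness and \eqref{eq:crease}.

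For the last statement, put $f_i=f(w_i,\cdot)$, $\varphi=f_1-f_0$ and $f_t=f_0+t\varphi$. Then $\|\varphi\|_\infty\le C|w_1-w_0|$, and
\[
\frac{\dd}{\dd t}\int_Z\mathcal L(w_0,x,f_t,\dd f_t)\,\dd\bar\mu=\int_Z\big(\mathcal L_f\,\varphi+\mathcal L_{\dd f}\cdot\dd\varphi\big)\dd\bar\mu .
\]
The vector field $\mathcal L_{\dd f}$ is a smooth function of $(x,f_t,\dd f_t)$. The gradients $\dd f_t$ are uniformly bounded and have uniformly bounded variation, so the same holds for $\mathcal L_{\dd f}$. Integrating by parts bounds the right-hand side by $C\|\varphi\|_\infty$. The explicit dependence of $\mathcal L$ on $w$ is smooth, and the area of $S_w$ is positive and locally Lipschitz in $w$. The claim follows.
\end{proof}

On a spacelike slice both expansions blow up together, and the outcome is different.

\begin{proposition}\label{pr:slices}
Let $t$ be a smooth time function with timelike gradient. Suppose that all generators stay in $N$ until they reach $t=t_0$. Suppose that one of them has a conjugate point of multiplicity one there, and another has no conjugate point there. Then, for some constants $C$ and $c>0$, the smooth spheres $N\cap\{t=\mathrm{const}\}$ satisfy
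\[
E\le C-c\,|\log(t-t_0)|\qquad\text{as }t\downarrow t_0 .
\]
\end{proposition}

\begin{proof}
Write $\dd A=j(t,\omega)\,\dd\omega$, where $j$ is the determinant of the Jacobi fields. It is smooth up to $t_0$, and $j(t_0,\cdot)\ge0$ vanishes at the conjugate direction $\omega_0$. Hence $j\le C(|\omega-\omega_0|^2+t-t_0)$.

Let $e$ be the future unit normal of the slice and $\nu$ the outward unit normal of the sphere within it. Take $l,n=(-e\pm\nu)/\sqrt2$. Then $\theta_+=l(j)/j$, and $l(j)\ne0$ at a conjugate point of multiplicity one. Therefore
\[
\int\theta_+^2\,\dd A\ge c\int_{|\omega-\omega_0|<c}\frac{\dd\omega}{|\omega-\omega_0|^2+t-t_0}\ge c'|\log(t-t_0)|-C .
\]
The sum $\theta_++\theta_-$ is a multiple of a partial trace of the second fundamental form of the slice, so it is bounded. Thus $\theta_+\theta_-\le C-\frac12\theta_+^2$. The area has a positive limit, and \eqref{eq:E} gives the result.
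\end{proof}

The proposition covers the birth of a pair of swallow-tails on a previously smooth front; see \cite{GR} for such transitions. It does not conflict with \cite{Stock1}, because at $t_0$ the singular point is not a swallow-tail of the slice.

\section{Positivity in the strong lensing regime}
\label{sec:pos}

Let $S=S_0$ be a null cut enclosing the observer. Let $U\subset S^2$ be the set of directions whose generators reach $S_\reg$, at $\lambda=\Lambda(\omega)$. The set $U$ is open, and $\Lambda$ is smooth on it. Over $U$ we define $\xi$, $l$, $\Gamma_\xi$, $n$ and $\mathcal F$ as in section~\ref{sec:weak}. Thus $\Gamma_1=S_\reg$, and $l=V$ there.

\begin{theorem}\label{th:pos}
Assume the DEC, and let the Cauchy surfaces of $M$ be simply connected. Let $S$ be a null cut enclosing the observer, with $\theta_-\le0$ on $S$. Then
\begin{equation}
E(S)\ \ge\ E_\reg(S)\ \ge\ r\int_0^1\dd\xi\int_{\Gamma_\xi}T(l,n)\,\dd A+\frac r{16\pi}\int_{S_\reg}\mathcal F\,|\theta_-|\,\dd A\ \ge\ 0 .
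\label{eq:main}
\end{equation}
If $\theta_-<0$ on $S$ and $E(S)=0$, then $\Omega$ contains no cut point and carries the metric $\lambda^2\dd\omega^2$ of the Minkowski cone.
\end{theorem}

The bound is sharp. For round cuts about the centre of a spherically symmetric spacetime, $\zeta=0$, and \eqref{eq:split}--\eqref{eq:berg} give equality in the first two inequalities.

The core of the proof is the following replacement for \eqref{eq:berg}:
\begin{equation}
4\pi+\int_{S_\reg}\theta_-\,\dd A\ \ge\ 8\pi\int_0^1\dd\xi\int_{\Gamma_\xi}T(l,n)\,\dd A .
\label{eq:key}
\end{equation}
We prove it in subsections A--D and deduce the theorem in subsection E.

\subsection{Spacelike approximations of the cone}

Fix a compact set $K\subset U$ and a function $\beta\in C_c^\infty(U)$ with $0\le\beta\le1$ and $\beta=1$ near $K$. Over the support of $\beta$ and for small $y$, the hypersurface $w=0$ is a smooth graph $\lambda=\Lambda(y,\omega)$, with $\Lambda(0,\cdot)=\Lambda$. Choose $\lambda_*>0$ so that $\{y=0,\ \lambda\le2\lambda_*\}$ lies in $\mathcal R$ and in the interior of $\Omega$. Fix $0<\delta<\lambda_*/2$, and put
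\[
b(y,\omega)=\beta\,\Lambda(y,\omega)+(1-\beta)\lambda_* .
\]
By Lemmas~\ref{lem:proper} and~\ref{lem:graph}(c), for small $\epsilon>0$ the set $\{y=\epsilon^2,\ \lambda\le b\}$ is a smooth ball in $\mathcal R$. It lies on the inner side of $w=0$, and touches that hypersurface exactly where $\lambda=b$ and $\beta=1$. We call its part
\[
C_\epsilon=\{y=\epsilon^2,\ \delta\le\lambda\le b\}
\]
the collar.

We extend the ball to a smooth spacelike hypersurface close to $N$. Write $M=\mathbb R\times\mathcal C$, where $\mathcal C$ is a smooth Cauchy surface and the $\mathbb R$-lines are timelike \cite{BS}. The function $\tau$ is continuous on $J^-(p)$ and increases strictly to the past along these lines. Over a compact neighbourhood of the projection of $\Omega$ in the projection of $N$, the region $\{\epsilon/2\le\tau\le2\epsilon\}$ is therefore compact for small $\epsilon$, and it converges uniformly to $N$.

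On $I^-(p)$, $\tau$ is locally semiconvex and hence locally Lipschitz \cite[Prop.~3.4]{McCann}. Where it is differentiable, its gradient is the future-directed unit tangent of a maximising geodesic. On the compact region just described, $\dd\tau$ thus takes values in a compact subset of a bundle of open convex cones.

Mollify $\tau$ in finitely many charts and patch with a partition of unity, as in \cite{GW}, leaving it unchanged near the ball. For a small mollification radius, the result $\tilde\tau$ is uniformly close to $\tau$. Its differential is a convex combination of nearby values of $\dd\tau$, up to an arbitrarily small error, so it is still timelike.

The level set $\{\tilde\tau=\epsilon\}$ is then a smooth spacelike graph containing the ball. Each $s$-curve in $\{w=0\}$ crosses it exactly once and transversally, at a point with $s>f$. These points form a smooth connected surface $S^\epsilon$. By Lemma~\ref{lem:graph}(c), $S^\epsilon$ bounds a compact connected part of the graph containing the ball. Remove $\{\lambda<\delta\}$ from this part and call the remainder $\Sigma_\epsilon$. It has the following properties.
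\begin{itemize}
\item[(1)] It is diffeomorphic to a domain in $\mathcal C$ and contains $C_\epsilon$. Its two boundary components are $S^\epsilon$ and $B^\epsilon=\{y=\epsilon^2,\ \lambda=\delta\}$.
\item[(2)] On $S^\epsilon$ we have $\theta_-\le0$. Indeed this holds at $s=f$, and the Raychaudhuri equation for $\partial_s$ preserves it for $s>f$.
\end{itemize}
No further information about $\Sigma_\epsilon$ outside the collar will be used. This is why the structure of the cut locus plays no role.

\subsection{Spacetime harmonic functions}

Let $e$ be the future unit normal of $\Sigma_\epsilon$, and put $k=\nabla e|_{T\Sigma_\epsilon}$, $\mu=G(e,e)$ and $J=G(e,\cdot)|_{T\Sigma_\epsilon}$. Let $D$, $\Delta$ and $\dd\mathrm{vol}$ be the gradient, Laplacian and volume element of $\Sigma_\epsilon$. Define
\[
\mathcal Ph=\Delta h+(\tr k)\,|Dh|,\qquad X[h]=-|Dh|\,e-Dh .
\]
Where $Dh\neq0$, the vector $X[h]$ is a past-directed null normal of the level sets of $h$. We denote its expansion by $\theta[h]$.

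We use two results of \cite{HKK}, valid on a compact oriented three-dimensional initial data set with smooth boundary. First, the Dirichlet problem for $\mathcal Pu=0$ has a $C^{2,\alpha}$ solution (Sec.~4 there). Second, if $Du\ne0$ on the boundary and $\nu$ is the outward unit normal, then Proposition~3.2 there gives
\begin{equation}
\int_{\partial\Sigma_\epsilon}\big(\partial_\nu|Du|+k(Du,\nu)\big)\dd A\ \ge\ \int\dd t\int_{\{u=t\}}\Big(\mu+\frac{J(Du)}{|Du|}-\tfrac12\,{}^2\!R\Big)\dd A .
\label{eq:HKK}
\end{equation}
Here ${}^2\!R$ is the scalar curvature of the level sets, almost all of which are regular. We have dropped a non-negative Hessian term on the right.

Let $u$ solve $\mathcal Pu=0$ with $u=0$ on $B^\epsilon$ and $u=1$ on $S^\epsilon$. The equation can be read as a linear one with bounded drift. Hence $0<u<1$ in the interior, and $Du\ne0$ on the boundary by Hopf's lemma.

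Each regular level set of $u$ is connected. Indeed, every closed connected surface separates the simply connected manifold $\mathcal C$. Two components of a level set would therefore cut $\Sigma_\epsilon$ into three pieces, one of which contains neither $B^\epsilon$ nor $S^\epsilon$. On that piece $u$ would be constant by the maximum principle, contradicting regularity of the level. Thus $\int\frac12\,{}^2\!R\,\dd A\le4\pi$ on each regular level set.

On a level set with unit normal $\nu=Du/|Du|$ and mean curvature $H$, the equation $\mathcal Pu=0$ gives
\[
\partial_\nu|Du|+k(Du,\nu)=-|Du|\big(H+\tr k-k(\nu,\nu)\big)=\theta[u].
\]
With the coarea formula, \eqref{eq:HKK} becomes
\begin{equation}
4\pi+\int_{S^\epsilon}\theta[u]\,\dd A-\int_{B^\epsilon}\theta[u]\,\dd A\ \ge\ \int_{\Sigma_\epsilon}\big(\mu|Du|+J(Du)\big)\,\dd\mathrm{vol}.
\label{eq:eps}
\end{equation}
The integrand on the right is non-negative by the DEC. On $S^\epsilon$, the vector $X[u]$ is a positive multiple of $\partial_s$, so $\theta[u]\le0$ there by property (2).

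\subsection{Barriers}

On the collar, $e=-V/\epsilon$ and $\tr k=(1-\operatorname{div}V)/\epsilon$. Let $h(y,\lambda,\omega)$ be smooth up to $y=0$, with $\partial_\lambda h>0$. From $Dh=\nabla h+(Vh)V/\epsilon^2$ we obtain
\begin{equation}
\epsilon|Dh|=\sqrt{(Vh)^2+y\,g(\nabla h,\nabla h)},\qquad
X[h]=-\nabla h+\frac{g(\nabla h,\nabla h)}{Vh+\epsilon|Dh|}\,V .
\label{eq:X}
\end{equation}
Both expressions extend smoothly to $y=0$. There $X[h]$ is the ingoing null normal of the level sets of $h$ in $N$, normalised by $g(X[h],V)=-Vh$.

Next, $\Delta h=\Box h+\nabla^2h(e,e)+e(h)\tr k$. Equation \eqref{eq:X} gives $e(h)+|Dh|=O(\epsilon)$, and \eqref{eq:V} gives $\nabla^2h(V,V)=VVh-Vh=\lambda^2\partial_\lambda^2h+O(y)$. Therefore
\begin{equation}
\mathcal Ph=\epsilon^{-2}\lambda^2\,\partial_\lambda^2h+O(1)\qquad\text{uniformly on }C_\epsilon .
\label{eq:limit}
\end{equation}
So, to leading order, the equation $\mathcal Ph=0$ says that $h$ is affine along the generators.

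Choose a smooth $\psi:S^2\to[0,1]$ with $\psi=0$ on $K$ and $\psi=1$ wherever $\beta<1$. For $0<\eta<1/2$ put
\[
\xi_\delta=\frac{\lambda-\delta}{b-\delta},\qquad
h_+=\xi_\delta+\eta\,\xi_\delta(1-\xi_\delta),\qquad
h_-=\xi_\delta-\eta\,\xi_\delta(1-\xi_\delta)-\psi .
\]
Both functions increase strictly with $\lambda$ on the collar. By \eqref{eq:limit}, $\mathcal Ph_+<0<\mathcal Ph_-$ for small $\epsilon$.

We have $h_-\le u\le h_+$ on $\partial C_\epsilon$. At $\lambda=\delta$ this reads $-\psi\le0\le0$. At $\lambda=b$ we have $h_+=1$ and $h_-=1-\psi$; here $u=1$ if $\beta=1$, and $h_-=0$ otherwise.

At an interior maximum of $u-h_+$ the two gradients agree, so $\Delta(u-h_+)=-\mathcal Ph_+>0$, which is impossible. The same argument applies to $h_--u$. Hence
\begin{equation}
h_-\le u\le h_+\qquad\text{on }C_\epsilon .
\label{eq:barrier}
\end{equation}

\subsection{The null limit}

We now let $\epsilon\to0$ in the three integrals of \eqref{eq:eps}, keeping $K$, $\beta$ and $\delta$ fixed.

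\emph{Inner boundary.} On $B^\epsilon$ we have $u=h_+=0$, so \eqref{eq:barrier} gives $|Du|\le|Dh_+|$ and $|\theta[u]|\le|\theta[h_+]|$. In the limit, $X[h_+]$ is normal to the sphere $\lambda=\delta$ in $N$, with $-g(X[h_+],V)=Vh_+\le C\delta$. This sphere has area $O(\delta^2)$. Its ingoing null normal with $g(X,V)=-1$ has expansion $O(\delta^{-2})$. Thus
\begin{equation}
\limsup_{\epsilon\to0}\int_{B^\epsilon}|\theta[u]|\,\dd A\le C\delta ,
\label{eq:inner}
\end{equation}
with $C$ independent of $\delta$.

\emph{Outer boundary.} Over $K$ we have $u=h_+=1$ on $S^\epsilon$. So \eqref{eq:barrier} gives $|Du|\ge|Dh_+|$, and hence $\theta[u]\le\theta[h_+]\le0$. This part of $S^\epsilon$ converges smoothly to the part $S_K$ of $S_\reg$ over $K$. In the limit, $X[h_+]=(Vh_+)\,n$ with
\[
Vh_+=\frac{(1-\eta)\Lambda}{\Lambda-\delta}\ge1-\eta .
\]
The rest of $S^\epsilon$ contributes a non-positive amount. Since $\eta$ is arbitrary,
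\begin{equation}
\limsup_{\epsilon\to0}\int_{S^\epsilon}\theta[u]\,\dd A\le\int_{S_K}\theta_-\,\dd A .
\label{eq:outer}
\end{equation}

\emph{Matter term.} Since $\eta$ is arbitrary, \eqref{eq:barrier} shows that $u-\xi_\delta\to0$ uniformly on the part of the collar over $K$. Let $\phi(\lambda,\omega)$ be smooth, with $0\le\phi\le1$ and compact support in $\{\omega\in\operatorname{int}K,\ \delta<\lambda<\Lambda\}$. Define a vector field tangent to the collar by
\[
Y=\epsilon\Big(\mu\frac{D\xi_\delta}{|D\xi_\delta|}+J^\sharp\Big)
=-G(V,\cdot)^\sharp-\frac{G(V,V)}{\epsilon|D\xi_\delta|}\,X[\xi_\delta].
\]
By \eqref{eq:X}, $Y$ extends smoothly to $y=0$. It satisfies $Y(\xi_\delta)=G(V,X[\xi_\delta])$.

The measure $\dd\mathrm{vol}/\epsilon$ is the contraction of the spacetime volume form with $2\partial_y$, so it also extends smoothly. Since $g(2\partial_y,V)=-1$, its limit is $\lambda^{-1}\dd\lambda\,\dd A$.

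Using the DEC and the Cauchy--Schwarz inequality, we get
\[
\int_{\Sigma_\epsilon}\big(\mu|Du|+J(Du)\big)\dd\mathrm{vol}\ \ge\ \int_{C_\epsilon}\phi\,Y(u)\,\frac{\dd\mathrm{vol}}\epsilon .
\]
An integration by parts shows that replacing $u$ by $\xi_\delta$ changes the right-hand side by at most $C\sup_{\operatorname{supp}\phi}|u-\xi_\delta|$, which tends to zero. The right-hand side therefore converges to
\begin{equation}
\int\phi\;G(V,X[\xi_\delta])\,\lambda^{-1}\dd\lambda\,\dd A .
\label{eq:matter}
\end{equation}

Insert \eqref{eq:inner}, \eqref{eq:outer} and \eqref{eq:matter} into \eqref{eq:eps}, and let $\delta\to0$ with $\phi$ fixed. On the support of $\phi$ in $N$ we have $\xi_\delta\to\xi$ smoothly, $X[\xi]=n$ and $V\lambda^{-1}\dd\lambda=l\,\dd\xi$. Hence
\[
4\pi+\int_{S_K}\theta_-\,\dd A\ \ge\ 8\pi\int_0^1\dd\xi\int_{\Gamma_\xi}\phi\;T(l,n)\,\dd A .
\]
Letting $\phi$ increase to $1$ and then $K$ increase to $U$ proves \eqref{eq:key}.

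\subsection{Proof of Theorem~\ref{th:pos}}

Equation \eqref{eq:F} holds along every generator in $U$, so \eqref{eq:split} holds with $E_\reg$ and $S_\reg$ in place of $E$ and $S$. Together with \eqref{eq:key}, this gives the second inequality in \eqref{eq:main}. The first follows from \eqref{eq:crease}, and the third from the DEC.

Now let $\theta_-<0$ and $E(S)=0$. Then $\varsigma=0$, and $\mathcal F=0$ on $U$. Along each generator in $U$ we therefore have $\sigma=0$ and $\theta_+=2/\xi$, so the induced metric is $\lambda^2\dd\omega^2$.

By Lemma~\ref{lem:proper}(a) and transversality, $Vw$ is bounded away from zero on $S_\reg$. Hence $\theta_+$ is also bounded in the normalisation $n=\partial_s$. By \eqref{eq:thetaplus}, the measure $\gamma^{ij}\bar\nabla_i\bar\nabla_jf$ is then a bounded function. The Hessian of $f$ is bounded above, so it is bounded, and $f\in C^{1,1}$.

It follows, as in the proof of Lemma~\ref{lem:graph}(b), that each point of $S$ lies on only one generator. Since $S_\reg$ is dense, Lemma~\ref{lem:proper}(a) shows that this generator is a limit of generators in $U$. Its Jacobi determinant is therefore $\lambda^2$, and the point is not conjugate to $p$. Thus $S=S_\reg$.

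The set $U$ is now compact as well as open, so $U=S^2$. By Lemma~\ref{lem:graph}(c), $\Omega=\{\lambda\le\Lambda\}$, and the last statement follows. \qed

\section{Monotonicity}
\label{sec:mono}

Consider a family of null cuts $S_w$, normalised by $n=-\nabla w$ and $l(w)=1$. Its Bergqvist mass \cite{Bergqvist,MS} is
\[
M_B(w)=\frac w2+\frac1{8\pi}\int_{S_w}\theta_-\,\dd A .
\]
For the affine foliation of section~\ref{sec:weak}, the first term of \eqref{eq:split} equals $rM_B(1)$. The balance law for $M_B$ survives strong lensing unchanged.

\begin{theorem}\label{th:mono}
For every family of null cuts, $M_B$ is locally Lipschitz, and for almost every $w$
\begin{equation}
\frac{\dd M_B}{\dd w}=\frac{2-\chi(Z)}4+\frac1{8\pi}\int_{(S_w)_\reg}\Big(|\zeta|^2+8\pi T(l,n)+\theta_-\,\nabla^2w(l,l)\Big)\dd A .
\label{eq:balance}
\end{equation}
In particular, $M_B$ is non-decreasing if $\theta_-\le0$ and $w$ is a concave function of the affine parameter along each generator.
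\end{theorem}

\begin{proof}
Write $\theta_-\dd A=m(w,s,x)\,\dd\bar\mu$, with $m$ smooth. Since $f$ is locally Lipschitz, for almost every $w$
\begin{equation}
\frac{\dd}{\dd w}\int_{S_w}\theta_-\,\dd A=\int_Z\big(\partial_wm+\partial_sm\,\partial_wf\big)\dd\bar\mu .
\label{eq:dF}
\end{equation}
At regular points the graph of $f$ is null. With $\dd_xf$ the differential along $Z$, this reads
\[
\partial_wf=-\tfrac12\,g^{-1}(\dd s-\dd_xf,\ \dd s-\dd_xf).
\]
After this substitution, the right-hand side of \eqref{eq:dF} is the integral of a smooth function of $(w,x,f,\dd_xf)$. The same is true of the integral in \eqref{eq:cross}, because $\kappa=-\nabla^2w(l,l)$ and $\zeta(X)=-\nabla^2w(X,l)$.

Fix $w$ and replace $f(w,\cdot)$ by any smooth function on $Z$. Its graph generates a smooth null hypersurface along $l$ for a short time. By \eqref{eq:cross}, the two integrals then differ by exactly $-2\pi\chi(Z)$. Now approximate the actual function $f(w,\cdot)$ uniformly by smooth functions, with bounded gradients converging almost everywhere. Dominated convergence carries the identity over, which gives \eqref{eq:balance}. Under the stated conditions, every term on its right-hand side is non-negative.
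\end{proof}

On a compact range of $w$, concavity can always be arranged by relabelling the cuts. Indeed, $\nabla^2w(l,l)$ is bounded by Lemma~\ref{lem:proper}(a), so $-e^{-aw}$ is concave along all generators for large $a$. The relabelling changes $M_B$, however, and Theorem~\ref{th:mono} does not by itself give the sharp bound \eqref{eq:key}.

\section{Conclusions}
\label{sec:concl}

On null cuts of the past lightcone, the Hawking energy is finite and Lipschitz continuous for every caustic structure. This includes degenerate ones, such as the axial caustic of a spherical lens, which lie outside the swallow-tail class of \cite{Stock1}.

Under the DEC, in a simply connected universe, the energy of a null cut enclosing the observer is non-negative whenever $\theta_-\le0$. It then controls the matter and shear along the light rays that reach the cut. If $\theta_-<0$, strong lensing anywhere in the enclosed part of the cone makes the energy strictly positive. The unbounded negative values found on spacelike slices are thus caused by the slicing.

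Two questions remain open. The monotone quantity obtained here is Bergqvist's mass, and we do not claim that the Hawking energy itself is monotone through caustics. Simple connectivity enters only through the connectedness of the level sets of $u$, and we do not know whether it can be dropped.

\begin{thebibliography}{99}
\bibitem{Szabados} L.~B. Szabados, Living Rev. Relativ. \textbf{12}, 4 (2009).
\bibitem{Hawking} S.~W. Hawking, J. Math. Phys. \textbf{9}, 598 (1968).
\bibitem{CY} D. Christodoulou and S.-T. Yau, Contemp. Math. \textbf{71}, 9 (1988).
\bibitem{ALY} A. Alaee, M. Lesourd and S.-T. Yau, \emph{Stable surfaces and free boundary marginally outer trapped surfaces}, Calc. Var. Partial Differential Equations \textbf{60} (2021).
\bibitem{PD1} A. Pe\~nuela Diaz, \emph{Rigidity and positivity of Hawking quasi-local energy on area-constrained critical surfaces}, arXiv:2507.16588.
\bibitem{PD2} A. Pe\~nuela Diaz, \emph{Area-constrained Willmore surfaces in Lorentzian manifolds: curvature inequalities and the Hawking quasi-local energy}, arXiv:2609.09416.
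\bibitem{Wolff} M. Wolff, \emph{A note on the stability of surfaces along null cones under area-preserving variations}, arXiv:2607.09325.
\bibitem{Eardley} D.~M. Eardley, in \emph{Sources of Gravitational Radiation}, edited by L. Smarr (Cambridge University Press, 1979).
\bibitem{Stock1} D. Stock, \emph{The Hawking energy on the past lightcone in cosmology}, arXiv:2003.13583.
\bibitem{Stock2} D. Stock, \emph{Applications of the Hawking energy in inhomogeneous cosmology}, arXiv:2010.07896.
\bibitem{SDD} D. Stock, E. Di Dio and R. Durrer, \emph{The Hawking energy in a perturbed Friedmann--Lema\^itre universe}, arXiv:2305.00711.
\bibitem{CP} P.~T. Chru\'sciel and T.-T. Paetz, \emph{The mass of light-cones}, arXiv:1401.3789.
\bibitem{LV} M. Ludvigsen and J.~A.~G. Vickers, J. Phys. A \textbf{16}, 3349 (1983).
\bibitem{Bergqvist} G. Bergqvist, Class. Quantum Grav. \textbf{14}, 2577 (1997).
\bibitem{MS} M. Mars and A. Soria, \emph{On the Penrose inequality along null hypersurfaces}, arXiv:1511.06242.
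\bibitem{HKK} S. Hirsch, D. Kazaras and M. Khuri, \emph{Spacetime harmonic functions and the mass of 3-dimensional asymptotically flat initial data for the Einstein equations}, arXiv:2002.01534.
\bibitem{Stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, arXiv:1908.09754.
\bibitem{HE} S.~W. Hawking and G.~F.~R. Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).
\bibitem{CCM} Y. Choquet-Bruhat, P.~T. Chru\'sciel and J.~M. Mart\'in-Garc\'ia, \emph{The light-cone theorem}, arXiv:0905.2133.
\bibitem{CDGH} P.~T. Chru\'sciel, E. Delay, G.~J. Galloway and R. Howard, \emph{Regularity of horizons and the area theorem}, arXiv:gr-qc/0001003.
\bibitem{GR} M. Gadioux and H.~S. Reall, \emph{Creases, corners and caustics: properties of non-smooth structures on black hole horizons}, arXiv:2303.15512.
\bibitem{BS} A.~N. Bernal and M. S\'anchez, Commun. Math. Phys. \textbf{257}, 43 (2005).
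\bibitem{McCann} R.~J. McCann, Camb. J. Math. \textbf{8}, 609 (2020).
\bibitem{GW} R.~E. Greene and H. Wu, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{12}, 47 (1979).
\end{thebibliography}

\end{document}
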